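# A direct existence proof for a phase field system for damage and phase separation in solids

Claude

*Autonomous unpublished manuscript*

*Keywords:* Cahn–Larché system, rate-dependent damage, weak solutions, nonstandard growth, splitting scheme.

**Abstract.** We reconsider the existence theorem of Bonetti, Heinemann, Kraus and Segatti for a Cahn–Hilliard system coupled with elasticity and irreversible damage. The elastic energy grows quadratically in sound material and with an exponent $p<2$ in damaged material. As stated, their theorem has a three-line proof, because one of its assumptions cannot be satisfied. We weaken this assumption so that the intended energies are admitted, and construct weak solutions with one splitting scheme and one passage to the limit. For homogeneous elasticity in at most three dimensions the result is unconditional. In the general case it requires a density property, which the original argument also uses without proof.

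## 1 Introduction

When the components of an alloy separate, the lattice misfit produces stresses which may damage the material. Damage in turn changes the stresses and thus the diffusion. Phase field models describe this interaction by a concentration $c$, a displacement $u$ and a damage variable $z\in[0,1]$.

The analysis of Cahn–Hilliard systems with elasticity is developed in [Gar00], and the gradient theory of damage goes back to [FN96]. Heinemann and Kraus [HK11, HK13] coupled the two for uniformly coercive elastic energies. They also introduced the notion of weak solution used here. For complete damage, where coercivity is lost, see [BMR09, HK12].

Bonetti, Heinemann, Kraus and Segatti [BHKS15] study an intermediate model, in which damaged material keeps an energy of $p$-growth, $1<p<2$. They add $\frac\varepsilon4|\nabla u|^4$ to the energy and obtain regularized solutions by modifying [HK13], where further regularizations are needed. The limit $\varepsilon\to0$ is then identified through eight lemmas.

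The aim of this work is a simpler proof, and there are two results.

* The theorem of [BHKS15], exactly as stated, holds because its monotonicity assumption (A10) is contradictory (Theorem 2.2).
* Since this says nothing about the model, we replace (A10) by the usual monotonicity inequality for $p<2$ and prove existence directly (Theorem 2.3). For concentration dependent stiffness, and for small $p$ in dimensions $n\ge4$, this corrected theorem remains conditional on a density property.

Our construction adds no regularizing term to the energy and quotes no existence theorem for a related system. The main observation is that the force driving the damage may be replaced by a *smaller* bounded one. This preserves the energy inequality with the full dissipation, and Fatou's lemma restores the true force in the limit. Each damage step is then a linear obstacle problem. In addition, irreversibility gives compactness of the strain in time.

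Several tools are borrowed. Splitting schemes for damage appear, for instance, in [RT15, AN20]. The Hölder estimate in time for $c$ is as in [Gar00], and the use of strict convexity for strong convergence goes back to [Vis84]. The blow-up in Lemma 3.5 follows the work on gap problems in [FM97, ABF03]. Its cut-off is a variant of that of Bella and Schäffner [BS21]; see also [BC16] for the selection of good spheres.

Section 2 contains the model, the assumptions and the results, and Section 3 the proofs. Statement numbers in [BHKS15] refer to the arXiv version.

## 2 Modeling

### 2.1 Energies and evolutionary equations

The concentration takes values in $\Sigma=\{c\in\mathbb R^N:\sum_kc_k=1\}$, and $\mathbb P$ is the orthogonal projection onto the tangent space $T\Sigma$. With $e(u)=\frac12(\nabla u+\nabla u^T)$, the elastic energy density and the free energy are

$$W(e,c,z)=\Phi(z)W_1(e,c)+(1-\Phi(z))W_2(e,c),$$

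$$\mathcal E(u,c,z)=\int_\Omega\tfrac12\mathbf\Gamma\nabla c:\nabla c+\tfrac12|\nabla z|^2+W^{\rm ch}(c)+W(e(u),c,z)\,dx .$$

The evolution is governed by

$$\begin{cases}\partial_tc=\operatorname{div}(\mathbb M\nabla w),\qquad w=\mathbb P\big(-\operatorname{div}(\mathbf\Gamma\nabla c)+W^{\rm ch}_{,c}+W_{,c}\big),\\ -\operatorname{div}W_{,e}=f,\\ 0\in-\Delta z+W_{,z}-\alpha+\beta\partial_tz+\partial I_{(-\infty,0]}(\partial_tz),\qquad z\ge0.\end{cases}\tag{$S_0$}$$

We prescribe $c(0)=c^0$, $z(0)=z^0$ and $u=b$ on $D\subset\partial\Omega$. All other boundary conditions are the natural ones.

### 2.2 Notation

We write $\Omega_t=(0,t)\times\Omega$, $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, and $\langle g\rangle_B$ for the mean of $g$ over $B$. We put $G=W_1-W_2$, so that $W_{,z}=\Phi'(z)G$. The spaces of displacements are

$$V=\{v\in W^{1,p}(\Omega;\mathbb R^n):v|_D=0\},\qquad X(z)=\{v\in V:\sqrt{\Phi(z)}\,e(v)\in L^2\}.$$

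The norm of $X(z)$ is $\|v\|_{W^{1,p}}+\|\sqrt{\Phi(z)}\,e(v)\|_2$. The total energy and the external power are

$$\mathcal F(t,u,c,z)=\mathcal E(u,c,z)-\int_\Omega f(t)\cdot u\,dx,$$

$$\mathcal P(t,u,c,z)=\int_\Omega W_{,e}(e(u),c,z):e(\partial_tb)-f\cdot\partial_tb-\partial_tf\cdot u\,dx .$$

### 2.3 Assumptions

(i) *Setting.* $\Omega\subset\mathbb R^n$ is a bounded Lipschitz domain, $\mathcal H^{n-1}(D)>0$, $N\ge2$, $1<p<2$, $p'=p/(p-1)$ and $\alpha,\beta,T>0$. We fix $\kappa\ge2$, with $\kappa<2n/(n-2)$ if $n\ge3$.

(ii) *Energy densities.* The function $\Phi\in C^1([0,1])$ is nondecreasing, with $\Phi(0)=\Phi'(0)=0$ and $\Phi(1)=1$. The densities $W_1,W_2,W^{\rm ch}$ are $C^1$. For symmetric $e,e_1,e_2$ and $c\in\Sigma$:

$$0\le W_2\le W_1\le C(|e|^2+|c|^2+1),\qquad W_2\le C(|e|^p+|c|^\kappa+1),\tag{H1}$$

$$|W_{1,c}|\le C(|e|^2+|c|^\kappa+1),\qquad|W_{2,c}|\le C(|e|^p+|c|^\kappa+1),\tag{H2}$$

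$$|e_1-e_2|^2\le C\big(W_{1,e}(e_1,c)-W_{1,e}(e_2,c)\big):(e_1-e_2),\tag{H3}$$

$$\frac{|e_1-e_2|^2}{(1+|c|+|e_1|+|e_2|)^{2-p}}\le C\big(W_{2,e}(e_1,c)-W_{2,e}(e_2,c)\big):(e_1-e_2),\tag{H4}$$

$$W^{\rm ch}\ge0,\qquad|W^{\rm ch}_{,c}|\le C(|c|^{\kappa-1}+1).\tag{H5}$$

(iii) *Tensors.* $\mathbf\Gamma$ is constant, symmetric and positive definite. $\mathbb M=\mathbb M\mathbb P$ is symmetric, and positive definite on $T\Sigma$.

(iv) *Data.* $b\in W^{1,1}(0,T;W^{1,\infty}(\Omega;\mathbb R^n))$, $f\in W^{1,1}(0,T;L^{p'}(\Omega;\mathbb R^n))$, $c^0\in H^1(\Omega;\Sigma)$ and $z^0\in H^1(\Omega;[0,1])$.

Condition (H4) is a weakening of the following assumption in [BHKS15], where $C>0$:

$$C|e_1-e_2|^p\le\big(W_{2,e}(e_1,c)-W_{2,e}(e_2,c)\big):(e_1-e_2).\tag{A10}$$

The other conditions follow from the assumptions there without using (A10). Indeed, (A4) and (A11) give $W_i\ge-1$, and adding constants to the densities changes nothing. One takes $\kappa=1+n/(n-2)$ if $n\ge3$, and $\kappa$ large otherwise. The homogeneity assumption (A6) is not needed.

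We speak of *homogeneous elasticity* if

$$|W_{1,c}|\le C(|e|+|c|+1),\qquad|W_{2,c}|\le C(|e|^{p/2}+|c|+1).\tag{H6}$$

For example, let $Q=\mathbb C(e-e^*(c)):(e-e^*(c))$, with a constant symmetric positive definite stiffness $\mathbb C$ and an affine eigenstrain $e^*$. Then $W_1=\frac12(Q+1)$ and $W_2=\frac12Q^{p/2}$ satisfy (H1)–(H4) and (H6).

### 2.4 Weak formulation

**Definition 2.1 (Weak solution).** A quadruple $(u,c,w,z)$ is a weak solution of $(S_0)$ if the following hold.

(i) *Spaces.* $u-b\in L^\infty(0,T;V)$ and $w\in L^2(0,T;H^1)$. Moreover, $c\in L^\infty(0,T;H^1)\cap H^1(0,T;(H^1)')$ with $c\in\Sigma$, and $z\in L^\infty(0,T;H^1)\cap H^1(0,T;L^2)$ with $z(0)=z^0$.

(ii) *Diffusion.* For all $\zeta\in L^2(0,T;H^1)\cap H^1(0,T;L^2)$ with $\zeta(T)=0$,

$$\int_{\Omega_T}(c-c^0)\cdot\partial_t\zeta=\int_{\Omega_T}\mathbb M\nabla w:\nabla\zeta.\tag{2.1}$$

For a.e. $t$ and all $\zeta\in H^1\cap L^\infty(\Omega;\mathbb R^N)$,

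$$\int_\Omega w\cdot\zeta=\int_\Omega\mathbb P\mathbf\Gamma\nabla c:\nabla\zeta+\mathbb P\big(W^{\rm ch}_{,c}(c)+W_{,c}(e(u),c,z)\big)\cdot\zeta.\tag{2.2}$$

(iii) *Balance of forces.* For a.e. $t$ and all $\zeta\in X(z^0)$,

$$\int_\Omega W_{,e}(e(u),c,z):e(\zeta)=\int_\Omega f\cdot\zeta.\tag{2.3}$$

(iv) *Damage variational inequality.* We have $z\ge0$ and $\partial_tz\le0$. For a.e. $t$ and all $\zeta\in H^1\cap L^\infty(\Omega)$ with $\zeta\le0$,

$$0\le\int_\Omega\nabla z\cdot\nabla\zeta+\big(W_{,z}(e(u),c,z)-\alpha+\beta\partial_tz\big)\zeta.\tag{2.4}$$

(v) *Energy inequality.* Let $u^0$ minimize $\mathcal F(0,\cdot,c^0,z^0)$ on $b(0)+V$. For a.e. $t$,

$$\mathcal F(t,u,c,z)+\int_{\Omega_t}\alpha|\partial_tz|+\beta|\partial_tz|^2+\nabla w:\mathbb M\nabla w\le\mathcal F(0,u^0,c^0,z^0)+\int_0^t\mathcal P(s,u,c,z)\,ds.\tag{2.5}$$

This is Definition 2.3 of [BHKS15] with two corrections.

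First, all $\zeta\in V$ are admitted there in (2.3). The stress is only known to lie in $L^2$, so the integral need not exist. That paper obtains the identity on $V\cap W^{1,4}$ and then extends it by density. Our class $X(z^0)$ contains all of $V\cap H^1$.

Second, the term $-f\cdot\partial_tb$ in $\mathcal P$ is missing there, and it cannot be omitted. Let $f$ be independent of $t$ and let $b=ta$ with $a\in\mathbb R^n$. Without the term, the right side of (2.5) does not depend on $a$. The left side is at least $-C-t\int_\Omega f\cdot a$, with $C$ independent of $a$.

### 2.5 Main results

**Theorem 2.2 ([BHKS15, Theorem 2.4]).** *Under the assumptions of [BHKS15, Section 2.3], for all data as in 2.3 (iv) above there is a weak solution in the sense of [BHKS15, Definition 2.3].*

**Theorem 2.3 (Existence theorem).** *Let the assumptions of Subsection 2.3 hold. A subsequence of the scheme in Section 3 converges to a triple $(c,w,z)$. Every such limit can be completed to a weak solution $(u,c,w,z)$ in the sense of Definition 2.1 in each of the following cases:*

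*(a) (H6) holds and $p>2(n-1)/(n+1)$, which is no restriction on $p$ if $n\le3$;*

*(b) $X(z^0)$ is dense in $X(z(t))$ for a.e. $t$.*

Case (b) allows every $n$ and $p$, as well as concentration dependent stiffness. A condition of this kind is implicit in [BHKS15, Lemmas 3.6 (iii) and 3.7]. There $u-b$ is inserted into an identity proved on $V\cap W^{1,4}$, which calls for approximation in the norm of $X(z(t))$. Such density can fail for double phase energies [BDS20]. We do not know whether (b) can be dropped outside case (a).

## 3 Existence of weak solutions of $(S_0)$

**Proof of Theorem 2.2.** Fix $c\in\Sigma$ and a symmetric matrix $e$ with $|e|=1$, and put $g(s)=W_{2,e}(se,c):e$. By (A10), $g(\frac{j+1}m)-g(\frac jm)\ge Cm^{1-p}$. Summation gives $g(1)-g(0)\ge Cm^{2-p}$ for every $m$, which is impossible since $p<2$. Hence the assumptions are never satisfied, and the theorem holds vacuously. ∎

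The rest of the paper proves Theorem 2.3 and makes no use of (A10). We use Korn's inequality $\|v\|_{W^{1,p}}\le C\|e(v)\|_p$ on $V$ and the compact embedding $H^1\subset L^\kappa$. Put

$$H(e,c,z)=\Phi(z)|e|^2+|e|^p+|c|^\kappa+1 .$$

For $d=(t,c,z)\in[0,T]\times H^1(\Omega;\Sigma)\times H^1(\Omega;[0,1])$ and $v\in V$, let

$$J_d(v)=\int_\Omega W(e(v+b(t)),c,z)-f(t)\cdot(v+b(t))\,dx .$$

**Lemma 3.1 (The elastic problem).** *The density $W$ is strictly convex in $e$, and*

$$\Phi(z)|e|^2+|e|^p\le C(W+|c|^2+1),\qquad W+|W_{,c}|\le CH,\tag{3.1}$$

$$|W_{,e}|\le C(|e|+|c|+1),\qquad|W_{,e}|\le C\big(\sqrt{\Phi(z)}\,H^{1/2}+H^{1/p'}\big)\le CH^{1/2}.\tag{3.2}$$

*The functional $J_d$ is finite exactly on $X(z)$, is continuous there, and has a unique minimizer $v_d$. The function $u_d=v_d+b(t)$ satisfies (2.3) for all $\zeta\in X(z)$. If $\|c\|_{H^1}\le R$ and $\|v\|_{W^{1,p}}\le R$, then*

$$\|u_d\|_{W^{1,p}}+\int_\Omega H(e(u_d),c,z)\le C_R,\qquad\|v-v_d\|_{W^{1,p}}^2\le C_R\big(J_d(v)-J_d(v_d)\big).\tag{3.3}$$

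**Proof.** Let $A=1+|c|+|e_1|+|e_2|$. Integrating (H4) along a segment gives

$$A^{p-2}|e_1-e_2|^2\le C\Big(W_2(e_1,c)+W_2(e_2,c)-2W_2\big(\tfrac{e_1+e_2}2,c\big)\Big).\tag{3.4}$$

By (H3), the same holds for $W_1$ without the factor $A^{p-2}$. Hence (3.4) also holds for $W$.

With $e_2=0$ and (H1), we get $|e|^2\le C(W_1+|c|^2+1)$ and $|e|^p\le C(W_2+|c|^2+1)$. Since $W\ge\Phi W_1$ and $W\ge W_2$, the first bound in (3.1) follows. The second is (H1) and (H2).

A convex $C^1$ function with $0\le g(e)\le C(|e|^q+a)$ satisfies $|g'(e)|\le C(|e|^q+a)^{1-1/q}$, as a difference quotient of step $(|e|^q+a)^{1/q}$ shows. We apply this to both $W_i$ with $q=2$, and to $W_2$ with $q=p$. This gives (3.2).

Finiteness and continuity of $J_d$ follow from (3.1). On $V$, the functional is strictly convex, lower semicontinuous and coercive, so $v_d$ exists and is unique. By (3.2) we may differentiate in directions $\zeta\in X(z)$, which gives (2.3). Comparison with $v=0$ gives the first bound in (3.3).

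Finally, we use (3.4) for $W$, with $e_1=e(v+b(t))$ and $e_2=e(u_d)$. Since $J_d(\frac{v+v_d}2)\ge J_d(v_d)$, Hölder's inequality yields

$$\|e(v-v_d)\|_p^2\le\|A\|_p^{2-p}\int_\Omega A^{p-2}|e(v-v_d)|^2\le C_R\big(J_d(v)-J_d(v_d)\big).\qquad∎$$

*The scheme.* Let $\tau=T/m$, $t_k=k\tau$ and $\lambda=m^{1/4}$, with $m$ so large that $\lambda^2\tau\le\beta$. Let $Y_m$ be the space of $T\Sigma$-valued polynomials of degree at most $m$. The functions

$$\phi_m(s)=\min_{0\le r\le1}\big(\Phi'(r)+\lambda|s-r|\big)$$

are $\lambda$-Lipschitz and converge uniformly to $\Phi'$. They satisfy $0\le\phi_m(s)\le\min\{\Phi'(s),\lambda s\}$, because $\Phi'(0)=0$. Starting from $(c^0,z^0)$, we repeat three steps.

1. *Displacement.* Let $v^k$ minimize $J_{(t_k,c^k,z^k)}$, and put $u^k=v^k+b(t_k)$.

2. *Damage.* Put $F^k=\phi_m(z^k)\min\{G(e(u^k),c^k),\lambda\}$. Let $z^{k+1}$ be the unique minimizer on $\{z\in H^1:z\le z^k\}$ of
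$$\int_\Omega\tfrac12|\nabla z|^2+(F^k-\alpha)z+\tfrac\beta{2\tau}(z-z^k)^2\,dx .$$

3. *Diffusion.* For $t\in[t_k,t_{k+1})$ put $u_m=v^k+b(t)$ and $z_m=z^{k+1}$. Find $c_m(t)\in c^0+Y_m$ and $w_m(t)\in Y_m$ such that $c_m(t_k)=c^k$ and, for all $\zeta\in Y_m$,
$$\int_\Omega\partial_tc_m\cdot\zeta=-\int_\Omega\mathbb M\nabla w_m:\nabla\zeta,\tag{3.5}$$
$$\int_\Omega w_m\cdot\zeta=\int_\Omega\mathbf\Gamma\nabla c_m:\nabla\zeta+\big(W^{\rm ch}_{,c}(c_m)+W_{,c}(e(u_m),c_m,z_m)\big)\cdot\zeta.\tag{3.6}$$
Then set $c^{k+1}=c_m(t_{k+1})$.

On $[t_k,t_{k+1})$ we also write $v_m=v^k$, $F_m=F^k$ and $d_m(t)=(t_k,c^k,z^k)$. The piecewise affine interpolant of the $z^k$ is denoted by $\hat z_m$.

**Lemma 3.2 (Energy inequality and a priori estimates).** *The scheme is well defined, and $0\le z^{k+1}\le z^k$. With $\beta_m=\beta-\lambda^2\tau/2$, for all $t<T$,*

$$\begin{aligned}&\mathcal F(t,u_m,c_m,z_m)+\int_{\Omega_t}\alpha|\partial_t\hat z_m|+\beta_m|\partial_t\hat z_m|^2+\nabla w_m:\mathbb M\nabla w_m\\&\qquad\le\mathcal F(0,u^0,c^0,z^0)+\int_0^t\mathcal P(s,u_m,c_m,z_m)\,ds.\end{aligned}\tag{3.7}$$

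*Uniformly in $m$ and $t$,*

$$\|u_m\|_{W^{1,p}}+\|c_m\|_{H^1}+\|z_m\|_{H^1}+\int_\Omega H(e(u_m),c_m,z_m)\le C,$$

$$\|\partial_t\hat z_m\|_{L^2(\Omega_T)}+\|w_m\|_{L^2(0,T;H^1)}\le C.$$

**Proof.** Step 1 does not increase $\mathcal F$.

In Step 2 we have $F^k\le\lambda^2z^k\le\beta z^k/\tau$. Hence the terms without gradient are nonincreasing in $z\le0$. The positive part of $z^{k+1}$ is therefore a minimizer as well, and so $z^{k+1}\ge0$. With $\delta=z^k-z^{k+1}$, minimality gives

$$0\le\int_\Omega\nabla z^{k+1}\cdot\nabla\zeta+\big(F^k-\alpha-\tfrac\beta\tau\delta\big)\zeta\qquad\text{for all }\zeta\in H^1\text{ with }\zeta\le\delta.\tag{3.8}$$

The properties of $\phi_m$ imply $\phi_m(z^k)\delta\le\Phi(z^k)-\Phi(z^{k+1})+\frac\lambda2\delta^2$. Consequently,

$$F^k\delta\le\big(\Phi(z^k)-\Phi(z^{k+1})\big)G(e(u^k),c^k)+\tfrac{\lambda^2}2\delta^2 .$$

We take $\zeta=\delta$ in (3.8) and use $\nabla z^{k+1}\cdot\nabla\delta\le\frac12|\nabla z^k|^2-\frac12|\nabla z^{k+1}|^2$. This yields

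$$\mathcal E(u^k,c^k,z^{k+1})+\int_\Omega\alpha\delta+\tfrac{\beta_m}\tau\delta^2\le\mathcal E(u^k,c^k,z^k).$$

In Step 3 we have $v^k\in X(z^k)\subset X(z^{k+1})$. By (3.1), (3.2) and dominated convergence, the map $(B,y)\mapsto\mathcal E(v^k+B,c^0+y,z^{k+1})$ is $C^1$ on $W^{1,\infty}\times Y_m$. Thus (3.5)–(3.6) is an ordinary differential equation with continuous right side, and Peano's theorem gives a local solution. Testing with $w_m$ and $\partial_tc_m$, we find

$$\frac d{dt}\mathcal F(t,u_m,c_m,z_m)+\int_\Omega\nabla w_m:\mathbb M\nabla w_m=\mathcal P(t,u_m,c_m,z_m).$$

Adding the three steps proves (3.7) as long as the solution exists.

Constant test functions in (3.5) show that $\int_\Omega c_m$ is conserved. By (3.1) and the inequalities of Poincaré and Korn,

$$\|u_m\|_{W^{1,p}}^p+\|c_m\|_{H^1}^2+\|z_m\|_{H^1}^2\le C(\mathcal E+1).$$

Since $p>1$, this gives $\mathcal E\le2\mathcal F+C$. By (3.2) it also gives $|\mathcal P|\le\gamma(t)(\mathcal E+1)$, with a fixed $\gamma\in L^1(0,T)$. Gronwall's lemma now bounds $\mathcal E$ and the dissipation in (3.7). In particular, the solution of Step 3 extends to $t_{k+1}$. The bound for $H$ follows from (3.1), and constant test functions in (3.6) bound the mean of $w_m$. ∎

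**Lemma 3.3 (Convergence properties).** *We have $\|c_m(t)-c_m(s)\|_2\le C|t-s|^{1/4}$. Along a subsequence:*

* *$c_m\to c$ in $L^\kappa$ and $z_m,\hat z_m\to z$ in $L^2$, uniformly in $t$;*
* *$c_m(t)\rightharpoonup c(t)$ and $z_m(t)\rightharpoonup z(t)$ in $H^1$, for every $t<T$;*
* *$d_m(t)\to(t,c(t),z(t))$ in $\mathbb R\times L^\kappa\times L^2$, for every $t<T$;*
* *$\partial_t\hat z_m\rightharpoonup\partial_tz$ in $L^2(\Omega_T)$ and $w_m\rightharpoonup w$ in $L^2(0,T;H^1)$.*

**Proof.** Integrate (3.5) from $s$ to $t$ with $\zeta=c_m(t)-c_m(s)\in Y_m$. By Lemma 3.2, $\|\zeta\|_2^2\le C|t-s|^{1/2}$. Likewise, $\|\hat z_m(t)-\hat z_m(s)\|_2\le C|t-s|^{1/2}$. The assertions follow from the Arzelà–Ascoli theorem, interpolation and weak compactness. ∎

It remains to prove convergence of the strains. We use the following standard facts on Young measures [Mül99, Section 3]. If $e_j\rightharpoonup e$ in $L^p$, then a subsequence generates probability measures $\nu_x$ with barycenter $e(x)$. For every $y_j\to y$ in measure and every Carathéodory function $g\ge0$,

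$$\liminf_j\int_\Omega g(x,e_j,y_j)\,dx\ge\int_\Omega\int g(x,\xi,y(x))\,d\nu_x(\xi)\,dx .$$

If a.e. $\nu_x$ is a Dirac mass, then $e_j\to e$ in measure.

**Lemma 3.4.** *Let $u_j\rightharpoonup u$ in $W^{1,p}$ and $(c_j,z_j)\to(c,z)$ in measure. Suppose that $W(e(u_j),c_j,z_j)\,dx\overset*\rightharpoonup\mu$ on $\overline\Omega$. Then the Lebesgue density $\mu_a$ of $\mu$ satisfies $\mu_a\ge W(e(u),c,z)$ a.e. If equality holds a.e., then $e(u_j)\to e(u)$ in $L^1$.*

**Proof.** Take $g=\psi(x)W$ with continuous $\psi\ge0$. Together with Jensen's inequality, this gives

$$\mu_a(x)\ge\int W(\xi,c,z)\,d\nu_x(\xi)\ge W(e(u),c,z).$$

By strict convexity, equality forces $\nu_x$ to be a Dirac mass. Convergence in measure and the bound in $L^p$ give convergence in $L^1$. ∎

**Lemma 3.5 (Compactness in space).** *Let $p>2(n-1)/(n+1)$. Then the set of all $e(v_d)$ with $\|c\|_{H^1}+\|z\|_{H^1}\le R$ is relatively compact in $L^1(\Omega)$.*

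**Proof.** *A cut-off.* Let $\theta,\varepsilon\in(0,1)$ and $y\in W^{1,p}(B_r)$. We claim that there is a Lipschitz function $\eta$ with $1_{B_{\theta r}}\le\eta\le1_{B_r}$ and

$$\big\langle|\nabla\eta|^2|y|^2\big\rangle_{B_r}^{p/2}\le C_\theta\big\langle\varepsilon|\nabla y|^p+C_{\theta,\varepsilon}\,r^{-p}|y|^p\big\rangle_{B_r}.\tag{3.9}$$

By scaling we may take $r=1$. The condition on $p$ makes the embedding $W^{1,p}(\partial B_1)\subset L^2(\partial B_1)$ compact. By Ehrling's lemma, for a.e. $s\in(\theta,1)$,

$$\|y\|_{L^2(\partial B_s)}^p\le g(s):=\int_{\partial B_s}\varepsilon|\nabla y|^p+C_{\theta,\varepsilon}|y|^p .$$

The set $S$ of such $s$ with $g(s)\le\frac2{1-\theta}\int_\theta^1g$ has measure at least $\frac{1-\theta}2$. Put $\eta(x)=|S\cap(|x|,1)|/|S|$. Then $\int|\nabla\eta|^2|y|^2\le|S|^{-1}\sup_Sg^{2/p}$, which proves (3.9).

*Blow-up.* Take a sequence $d_j=(t_j,c_j,z_j)$. Put $u_j=u_{d_j}$, and let $W^j$ and $\sigma_j$ be the values of $W$ and $W_{,e}$ at $(e(u_j),c_j,z_j)$. By Lemma 3.1 we may assume that

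* $d_j\to(t,c,z)$ in $\mathbb R\times L^2\times L^2$ and $u_j\rightharpoonup u$ in $W^{1,p}$;
* $W^j\,dx\overset*\rightharpoonup\mu$ and $(|\sigma_j|^2+|\nabla u_j|^p)\,dx\overset*\rightharpoonup\Lambda$.

By Lemma 3.4, it suffices to show that $\mu_a\le W(e(u),c,z)$ a.e.

For $x_0\in\Omega$ let $B_r=B_r(x_0)$, $\ell(x)=u(x_0)+\nabla u(x_0)(x-x_0)$ and $\xi=e(u)(x_0)$. We use the differentiation theorems for measures and for Sobolev functions [EG92, Sections 1.6, 1.7, 6.1]. For a.e. $x_0$, as $r\to0$:

* $\mu(B_r)/|B_r|\to\mu_a(x_0)$;
* $\Lambda(\overline B_r)/|B_r|$ and $\langle|f(t)|^{p'}\rangle_{B_r}$ remain bounded;
* $\langle|c-c(x_0)|^2+|z-z(x_0)|^2+r^{-p}|u-\ell|^p\rangle_{B_r}\to0$.

Fix such a point, and choose $\eta_j$ by (3.9) for $y_j=u_j-\ell$. Then $\nabla\eta_j\otimes y_j\in L^2$, so $\eta_jy_j\in X(z_j)$. Convexity gives $W^j\le W(\xi,c_j,z_j)+\sigma_j:e(y_j)$. We multiply by $\eta_j$, integrate, and use (2.3) for $u_j$ with $\zeta=\eta_jy_j$. The result is

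$$\int_{B_{\theta r}}W^j\le\int_{B_r}W(\xi,c_j,z_j)+|f(t_j)|\,|y_j|+|\sigma_j|\,|\nabla\eta_j|\,|y_j| .$$

Now apply the Cauchy–Schwarz inequality and (3.9), and let $j\to\infty$. For small $r$, with constants depending on $x_0$,

$$\frac{\mu(B_{\theta r})}{|B_r|}\le\big\langle W(\xi,c,z)+|f(t)|\,|u-\ell|\big\rangle_{B_r}+C_\theta\Big(\varepsilon+C_{\theta,\varepsilon}\,r^{-p}\langle|u-\ell|^p\rangle_{B_r}\Big)^{1/p}.$$

Letting $r\to0$, then $\varepsilon\to0$, then $\theta\to1$, we obtain $\mu_a(x_0)\le W(\xi,c(x_0),z(x_0))$. ∎

**Lemma 3.6 (Convergence of the strains).** *Assume (a) or (b). Along a further subsequence there is $u=v+b$ such that, for a.e. $t$, we have $v_m(t)\rightharpoonup v(t)$ in $V$ and*

$$e(v_m)\to e(v),\qquad W_{,c}(e(u_m),c_m,z_m)\to W_{,c}(e(u),c,z)\qquad\text{in }L^1(\Omega).$$

**Proof.** *Case (a).* By (H6) and (3.2), $|W_{,e}|+|W_{,c}|\le CH^{1/2}$. For $s<t$ we claim that

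$$J_{d_m(t)}(v_m(s))\le J_{d_m(s)}(v_m(s))+\omega(t-s+\tau),$$

where the modulus of continuity $\omega$ does not depend on $m$. Indeed, replacing the damage at time $t$ by the earlier, larger one can only increase $W$. With this damage fixed, we move $b$, $f$ and $c$ along segments to their earlier values. Along the way $W_{,e}$ and $W_{,c}$ stay bounded in $L^2$, by (3.3). The claim follows from the uniform continuity of $b$ and $f$ and from Lemma 3.3.

The functions $I_m(t)=\min J_{d_m(t)}$ are uniformly bounded. By (3.3),

$$\|v_m(t+h)-v_m(t)\|_{W^{1,p}}^2\le C\big(I_m(t)-I_m(t+h)+\omega(h+\tau)\big).$$

The integral of the right side over $(0,T-h)$ is at most $C(h+\omega(h+\tau))$. Hence the time translates of $e(v_m)$ converge in $L^1$ as $h\to0$, uniformly in $m$. Here the finitely many small $m$ are covered by continuity of translations.

By Lemma 3.5, all values $e(v_m(t))$ lie in one compact subset of $L^1(\Omega)$. A family with values in a fixed compact subset of a Banach space $B$ and with uniformly convergent translates is relatively compact in $L^1(0,T;B)$ [Sim87, Theorem 1]. Thus a subsequence of $e(v_m(t))$ converges in $L^1(\Omega)$ for a.e. $t$.

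By Korn's inequality the limit is $e(v(t))$, where $v_m(t)\rightharpoonup v(t)$ in $V$. Finally, $W_{,c}(e(u_m),c_m,z_m)$ converges in measure and is bounded in $L^2(\Omega)$, so it converges in $L^1(\Omega)$.

*Case (b).* Fix $t$ at which density holds, and put $d=(t,c(t),z(t))$. Let $k=k(m)$ satisfy $t\in[t_k,t_{k+1})$. Since $z^k\le z^0$, Vitali's theorem gives $J_{d_m(t)}(y)\to J_d(y)$ for every $y\in X(z^0)$. By density,

$$\limsup_mJ_{d_m(t)}(v^k)\le J_d(v_d).$$

Take any subsequence with $v^k\rightharpoonup v$ and $W(e(u^k),c^k,z^k)\,dx\overset*\rightharpoonup\mu$. Lemma 3.4 yields

$$J_d(v)\le\mu(\overline\Omega)-\int_\Omega f(t)\cdot(v+b(t))\le J_d(v_d).$$

Therefore $v=v_d$ and $\mu=W(e(u_d),c(t),z(t))\,dx$. By Lemma 3.4 again, the strains converge in $L^1$.

The nonnegative densities $W(e(u^k),c^k,z^k)$ now converge in measure, and their integrals converge to that of the limit. Hence they converge in $L^1$. By (3.1), the functions

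$$|W_{,c}(e(u_m),c_m,z_m)|\le C\big(H(e(u^k),c^k,z^k)+|c_m(t)|^\kappa\big)$$

are equi-integrable, and Vitali's theorem applies. The limits do not depend on the subsequence. ∎

**Proof of Theorem 2.3.** We verify the items of Definition 2.1.

(i) The function $v$ is bounded in $V$, and it is measurable as an a.e. weak limit of step functions. The remaining properties follow from Lemmas 3.2 and 3.3, except for the regularity of $\partial_tc$, which is shown next.

(ii) Integrating (3.5) in time and passing to the limit, we get

$$\int_\Omega(c(t)-c^0)\cdot\zeta=-\int_{\Omega_t}\mathbb M\nabla w:\nabla\zeta\qquad\text{for }\zeta\in\textstyle\bigcup_lY_l .$$

This extends to all $\zeta\in H^1(\Omega;\mathbb R^N)$, because polynomials are dense and both sides depend only on $\mathbb P\zeta$. Thus $\partial_tc\in L^2(0,T;(H^1)')$, and integration by parts in time gives (2.1).

Next, multiply (3.6) by $\psi\in L^\infty(0,T)$ and integrate. The terms $W^{\rm ch}_{,c}$ and $W_{,c}$ are uniformly bounded in $L^1(\Omega)$ and converge there for a.e. $t$, by Lemmas 3.3 and 3.6. So (2.2) holds for a.e. $t$ and all $\zeta\in\bigcup_lY_l$. Both sides again depend only on $\mathbb P\zeta$. Every $\zeta\in H^1\cap L^\infty$ is an $H^1$-limit of polynomials that are uniformly bounded on $\Omega$, and (2.2) follows.

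(iii) Let $\zeta\in X(z^0)\subset X(z^k)$. By Lemma 3.1,

$$\int_\Omega W_{,e}(e(u^k),c^k,z^k):e(\zeta)=\int_\Omega f(t_k)\cdot\zeta .$$

For a.e. $t$ the integrand on the left converges in measure. By (3.2), it is bounded by $C(\sqrt{\Phi(z^0)}\,H^{1/2}+H^{1/p'})|e(\zeta)|$, which is equi-integrable by (3.3) and Hölder's inequality. This gives (2.3).

(iv) The inequalities $z\ge0$ and $\partial_tz\le0$ pass to the limit. The functions $F_m\ge0$ converge in measure on $\Omega_T$ to $\Phi'(z)G(e(u),c)=W_{,z}$. For $\zeta\in H^1$ with $\zeta\le0$, inequality (3.8) reads

$$\int_\Omega F_m|\zeta|\le\int_\Omega\nabla z_m\cdot\nabla\zeta+(\beta\partial_t\hat z_m-\alpha)\zeta .$$

We integrate over an arbitrary measurable set of times and apply Fatou's lemma on the left. This gives (2.4) for a.e. $t$ and a countable dense set of $\zeta$. Fatou's lemma then extends it to all $\zeta$. The choice $\zeta=-1$ shows that $W_{,z}\in L^2(0,T;L^1(\Omega))$.

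(v) For a.e. $t$, the stresses $W_{,e}(e(u_m),c_m,z_m)$ are bounded in $L^2(\Omega)$ and converge in measure, hence in $L^1(\Omega)$. So $\mathcal P(t,u_m,c_m,z_m)\to\mathcal P(t,u,c,z)$ for a.e. $t$, with the integrable majorant $C\gamma$. On the left side of (3.7) we use $\beta_m\to\beta$, weak lower semicontinuity and Fatou's lemma. This gives (2.5). ∎
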